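\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\vol{\mathrm{vol}}
\def\Sym{\mathrm{Sym}}

\title{Polyhedral models and Ehrhart polynomials of branching algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polyhedral cones for branching problems which have no known toric degeneration. For every morphism of reductive groups, the multiplicities in any two-parameter family of weights are asymptotic to the lattice point counts in the fibers of a single rational polyhedral cone. Along any ray they are, after rescaling, exactly the values of the Ehrhart polynomial of a lattice polytope; this answers a question of Vergne. We also obtain asymptotic cones in any number of parameters for algebras of covariants of groups of rank at most two, and for every map $SL_2 \to SL_N$.
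\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\phi: H \to G$ be a morphism of connected reductive groups over $\C$, with Weyl chambers $\Delta_H$ and $\Delta_G$. The branching problem for $\phi$ asks for the numbers
\begin{equation}
m(\mu,\lambda) = \dim \mathrm{Hom}_H(V(\mu), V(\lambda)).
\end{equation}
They form the Hilbert function of the branching algebra $R(\phi) = R_G^{U_H}$, where $R_G = \bigoplus_\lambda V(\lambda)$ and $U_H \subset H$ is a maximal unipotent subgroup. If $\sigma$ is a pointed rational polyhedral cone inside the cone spanned by the weights of $R(\phi)$, we write $R(\phi,\sigma)$ for the sum of the components with weights in $\sigma$. This is a finitely generated normal domain.

Manon \cite{M} describes an ideal solution of the problem in three parts: a finitely generated monoid, a map to $\Delta_H \times \Delta_G$ whose fibers have $m(\mu,\lambda)$ points, and an algebraic relation between the monoid and $R(\phi)$. He obtains all three for Levi and diagonal subgroups, by degenerating $R(\phi)$ to toric algebras built from the cones of Berenstein and Zelevinsky \cite{BZ}. For general $\phi$ there is no cone whose lattice points count the multiplicities. This fails already on a single ray, for the covariants of the binary cubic \cite{KM}. It is then natural to ask whether the failure disappears when the weights are rescaled, or when only the leading term is kept.

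To state the second question, call $R = \bigoplus_{\chi \in \Lambda} R_\chi$ a \emph{graded domain} if it is a finitely generated normal domain with $R_0 = \C$, whose weights generate the lattice $\Lambda$ and span a pointed cone $\sigma$. Put $n = \dim R - \mathrm{rk}\, \Lambda$. The volume function of $R$ is the continuous homogeneous function on $\sigma$ given at interior lattice points by
\begin{equation}
\vol_R(\chi) = \lim_{k \to \infty} k^{-n} \dim R_{k\chi}.
\end{equation}

\begin{definition}
A polyhedral model of $R$ is a rational polyhedral cone $D \subset \Lambda_\R \times \R^n$ which projects onto $\sigma$, and whose fiber $D_\chi$ has volume $\vol_R(\chi)$ for all $\chi \in \sigma$.
\end{definition}

\noindent
The lattice points of a model form a finitely generated monoid, and along every interior ray its fibers have asymptotically the right number of points.

\subsection{Families with two parameters}

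Our first result has no hypothesis on $\phi$.

\begin{theorem}\label{two}
Every graded domain with $\mathrm{rk}\, \Lambda = 2$ has a polyhedral model. In particular $R(\phi,\sigma)$ has one for every $\phi$ and every two-dimensional $\sigma$.
\end{theorem}

This covers two-parameter families of Kronecker coefficients, and the covariants of any normal projective $SL_2$-variety. It also says that the Duistermaat--Heckman function of a $\C^*$-action on a normal polarized variety is the section function of a rational polytope. The generators of the cone are given by a formula in the coefficients of $\vol_R$. The proof characterizes the functions which occur, see Theorem \ref{char}.

\subsection{Exact counts on a ray}

Vergne asked whether stretched plethysm coefficients become Ehrhart polynomials after rescaling. The question is recorded at the end of \cite{KM}, where it is noted that the answer is positive in degree one. It is positive in every degree, and for every branching problem.

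\begin{theorem}\label{ray}
Let $\phi$ be arbitrary, and suppose that $m(s\mu,s\lambda) \neq 0$ for some $s > 0$. There are an integer $k>0$ and a lattice polytope $P \subset \R^n$ such that
\begin{equation}
m(ks\mu, ks\lambda) = \#(sP \cap \Z^n) \quad \text{for all } s \in \Z_{\geq 0}.
\end{equation}
The same holds for the multiplicity of $S^{s\lambda}W$ in $S^{sd}(S^eW)$ and in $S^d(S^{se}W)$, where $\lambda$ is a partition of $de$.
\end{theorem}

We deduce this from a description of all Ehrhart polynomials up to rescaling.

\begin{theorem}\label{ehrhart}
Let $p = c_nx^n + \dots + c_0 \in \Q[x]$ have degree $n \geq 1$. Then $p(kx)$ is the Ehrhart polynomial of a lattice polytope for some integer $k>0$ if and only if $c_0 = 1$, $c_n > 0$ and $c_{n-1} > 0$.
\end{theorem}

\subsection{Subgroups of small rank}

When $H$ is small we can allow any number of parameters.

\begin{theorem}\label{small}
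The following graded domains have polyhedral models.
\begin{enumerate}
\item The algebra of covariants $\Sym(V_1 \oplus \dots \oplus V_q)^{U_H}$, graded by the $q$ degrees and the highest weight. Here $H$ is semisimple of rank at most two, and the $V_i$ are any representations such that a regular highest weight occurs in the symmetric algebra.
\item The whole algebra $R(\phi)$, where $G$ is semisimple and $\phi : SL_2 \to G$ is a nontrivial map which is principal in a Levi subgroup. This includes all nontrivial maps $SL_2 \to SL_N$.
\end{enumerate}
\end{theorem}

\noindent
The algebras in (1) have the form $R(\phi,\sigma)$ for $\phi : H \to \prod GL(V_i)$. For $H = SL_3$ they record the plethysm coefficients with three rows. The models are fiber products of the tensor and Levi cones used in \cite{M} with cones of dimension at most six. In particular, three-row plethysm is asymptotically governed by quilts of Berenstein--Zelevinsky triangles.

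\subsection{Earlier work and remarks}

These results stop short of Manon's ideal solution. We construct no flat degeneration of $R(\phi)$ to the algebras of our cones, and we do not know whether every branching algebra has a polyhedral model in all of its parameters at once.

Okounkov \cite{O} showed that asymptotic multiplicities are volumes of sections of a convex body, and this was extended to graded linear series in \cite{LM}, \cite{KK}. Such bodies need not be polytopes. K\"uronya, Lozovanu and Maclean \cite{KLM} described the volume functions of linear series which need not be finitely generated, and Theorem \ref{char} is a finitely generated counterpart in rank two. On a single chamber our cone is Shephard's pair of simplices \cite{S}, see also \cite{Hu}. The new point is that these pairs always glue to a convex set.

Ehrhart polynomials with negative coefficients go back to Reeve's tetrahedra, see \cite{HHTY}, and the cuts in Lemma \ref{cuts} are in the same spirit. Formulas for asymptotic multiplicities as derivatives of volumes go back to Heckman \cite{He}. We use them in Section \ref{orbits}, where the aim is to remove the derivatives. Recent exact results for Kronecker coefficients of small formats are in \cite{FX}, \cite{HLP}. In Section \ref{examples} we write out our cones for binary and ternary forms.

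\section{Volume functions of graded domains}

In this section we collect two facts about volume functions. The first is the presentation of a normal affine variety with a torus action, due to Altmann and Hausen \cite{AH}.

\begin{proposition}\label{AH}
For a graded domain $R$ there are a normal projective variety $Y$ of dimension $n$, and a rational piecewise linear map $\chi \mapsto P(\chi)$ from $\sigma$ to divisors on $Y$, such that $R_\chi = H^0(Y, \lfloor P(\chi) \rfloor)$. For rational $\chi$ the divisor $P(\chi)$ is $\Q$-Cartier and semiample, and it is big if $\chi$ is interior. The divisors $P(\chi + \chi') - P(\chi) - P(\chi')$ are effective.
\end{proposition}

It follows that $n!\,\vol_R(\chi) = P(\chi)^n$. We also have the weak limit
\begin{equation}\label{measure}
k^{-\dim R} \sum_\chi \dim R_\chi \, \delta_{\chi/k} \longrightarrow \vol_R(\chi)\, d\chi.
\end{equation}
The second fact lets us ignore lattices and constants.

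\begin{lemma}\label{scale}
Let $D$ be a pointed rational polyhedral cone. Suppose that a rational linear map $\pi$ takes the Lebesgue measure of $D$ to a positive multiple of $\vol_R(\chi)\,d\chi$. Then $R$ has a polyhedral model which is linearly isomorphic to $D$.
\end{lemma}

\begin{proof}
Comparing supports and degrees of homogeneity gives $\pi(D) = \sigma$ and $\dim D = \dim R$. After a rational splitting of $\pi$ we have $D \subset \Lambda_\R \times \R^n$, with fibers of volume $c\,\vol_R$. The constant $c$ is rational, since both functions take rational values at rational points. If $n \geq 1$, divide one fiber coordinate by $c$. If $n = 0$ then $\vol_R = 1$, and $\sigma$ is a model.
\end{proof}

\section{Models with two parameters}

In this section we prove Theorem \ref{two}. The case $n=0$ is trivial, so fix $n \geq 1$ and a pointed two-dimensional rational cone $\sigma \subset \R^2$.

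\begin{definition}\label{adm}
A continuous function $f$ on $\sigma$, positive on the interior, is admissible if $\sigma$ is subdivided by consecutive rational vectors $\chi_0, \dots, \chi_l$, with $l \geq 2$, so that the following hold.
\begin{enumerate}
\item For $|i-j| = 1$ and $a, b \geq 0$ we have
$$n!\, f(a\chi_i + b\chi_j) = \sum_{k=0}^n \binom{n}{k} c_{ij}(k)\, a^{n-k}b^k,$$
where $c_{ij}(0), \dots, c_{ij}(n)$ is a log-concave sequence of non-negative rational numbers without internal zeros.
\item If $0<i<l$ and $\chi_i = a\chi_{i-1} + b\chi_{i+1}$, then
$$a\, c_{i,i-1}(1) + b\, c_{i,i+1}(1) \leq n!\, f(\chi_i).$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{char}
The following conditions on a function $f : \sigma \to \R$ are equivalent.
\begin{enumerate}
\item[(a)] It is the volume function of a $\Z^2$-graded domain of dimension $n+2$.
\item[(b)] It is admissible.
\item[(c)] It is the fiber volume function of a rational polyhedral cone of full dimension in $\R^2 \times \R^n$ which projects onto $\sigma$ with bounded fibers.
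\end{enumerate}
The cone in $\mathrm{(c)}$ can be chosen with at most $(l+1)(n+1)$ extreme rays.
\end{theorem}

Let $\Sigma = \mathrm{conv}(0, e_1, \dots, e_n)$. We use Shephard's formula \cite{S}: if $L$ is a diagonal matrix whose entries, arranged in decreasing order, are $r_1 \geq \dots \geq r_n \geq 0$, then
\begin{equation}\label{shephard}
n!\, \vol(a\Sigma + bL\Sigma) = \sum_{k=0}^n \binom{n}{k} r_1 \cdots r_k\, a^{n-k}b^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{char}]
The algebra of the lattice points of a cone shows that (c) implies (a).

Assume (a). Choose the $\chi_i$ so that the map $P$ of Proposition \ref{AH} is linear between them, and put $P_i = P(\chi_i)$. Then $c_{ij}(k) = P_i^{n-k} \cdot P_j^k$, and condition (1) holds by the Khovanskii--Teissier inequalities for nef divisors \cite[Section 1.6]{L}. In the situation of (2), the divisor $P_i - aP_{i-1} - bP_{i+1}$ is effective. Its intersection number with $P_i^{n-1}$ is non-negative, which is the inequality in (2). This proves (b).

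Assume (b). Call $i$ interior if $0<i<l$. For $i$ interior and $j = i \pm 1$, define
\begin{equation}
r_{ij}(k) = c_{ij}(k)/c_{ij}(k-1), \qquad 1 \leq k \leq n,
\end{equation}
with the convention $0/0 = 0$. Since $c_{ij}(0) > 0$, condition (1) says that these ratios are defined and weakly decreasing in $k$. If $j$ is also interior, they are positive and $r_{ji}(k) = 1/r_{ij}(n+1-k)$.

Take a positive rational diagonal matrix $L_1$ of determinant $n!\,f(\chi_1)$, and put
\begin{equation}
L_0 = L_1\, \mathrm{diag}(r_{10}), \qquad L_{i+1} = L_i\, \mathrm{diag}(r_{i,i+1}) \quad (0<i<l).
\end{equation}
Then $\det L_i = n!\,f(\chi_i)$ for all $i$. For $i$ interior and for both neighbors $j$, the entries of $L_i^{-1}L_j$ are the numbers $r_{ij}(k)$ in some order. Let $K_i = L_i\Sigma$, and define a family of polytopes over $\sigma$ by
$$K(a\chi_i + b\chi_{i+1}) = aK_i + bK_{i+1}.$$
Each cone of the subdivision has an interior ray, so (\ref{shephard}) gives $\vol\, K(\chi) = f(\chi)$ for all $\chi \in \sigma$.

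It remains to show that $D = \{(\chi,y) : y \in K(\chi)\}$ is convex. For $i$ interior, the largest entry of $L_i^{-1}L_j$ is $r_{ij}(1)$. Therefore
\begin{equation}
K_j \subset \frac{c_{ij}(1)}{n!\,f(\chi_i)}\, K_i \qquad (j = i \pm 1).
\end{equation}
If $\chi_i = a\chi_{i-1} + b\chi_{i+1}$, then $a, b > 0$, and condition (2) gives
\begin{equation}\label{glue}
aK_{i-1} + bK_{i+1} \subset K_i.
\end{equation}
For a linear form $u$ on $\R^n$, let $h_u(\chi)$ be the maximum of $u$ on $K(\chi)$. The function $h_u$ is linear on each cone of the subdivision, and by (\ref{glue}) it is concave across each interior ray. So it is concave on $\sigma$, and $D$ is the intersection of the convex sets $\{u(y) \leq h_u(\chi)\}$. Finally, $D$ is generated by the vectors $(\chi_i, 0)$ and $(\chi_i, L_ie_k)$.
\end{proof}

\section{Ehrhart polynomials after rescaling}

In this section we prove Theorems \ref{ehrhart} and \ref{ray}. For a rational polytope $P$, let $E_P(x)$ be the polynomial which counts the lattice points of $xP$ for all sufficiently divisible $x$. If $kP$ is a lattice polytope, its Ehrhart polynomial is $E_P(kx)$. Let $\mathcal{U}_n$ be the set of real polynomials of degree $n$ with $c_0 = 1$, $c_n>0$ and $c_{n-1}>0$.

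The top two coefficients of an Ehrhart polynomial are the volume and half of the lattice volume of the boundary. So the conditions in Theorem \ref{ehrhart} are necessary, and we have to realize every rational $p \in \mathcal{U}_n$ as some $E_P$. For $n=1$ a segment does this. For $n \geq 2$ we first approximate $p$, and then remove the error at one vertex.

\subsection{Changing the linear coefficient}

Write $t_+ = \max(t,0)$. A \emph{cut} consists of a pointed rational cone $\Gamma \subset \R^{n-1}$ of full dimension, an integral linear form $\ell$ which is positive on $\Gamma \setminus 0$, and a positive integer $a$. Its polynomial is defined for sufficiently divisible $x$ by
\begin{equation}
q(x) = \sum_{y \in \Gamma \cap \Z^{n-1}} (ax - \ell(y))_+.
\end{equation}
This counts the lattice points in a dilated pyramid which are not on its base, so $q(0) = 0$.

\begin{lemma}\label{cuts}
For $n \geq 3$, the ratio $q'(0)/a$ is unbounded above and below.
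\end{lemma}

\begin{proof}
Let $g$ be a positive integer. First take for $\Gamma$ the cone over
$$\{1\} \times \mathrm{conv}(0, ge_1, e_2, \dots, e_{n-2}),$$
with $\ell$ the first coordinate and $a = 1$. This simplex has Ehrhart series $(1+(g-1)z)/(1-z)^{n-1}$. Multiplying by $z/(1-z)^2$, we get
$$q(x) = \binom{x+n-1}{n} + (g-1)\binom{x+n-2}{n}.$$
Next take the positive orthant, with $\ell = y_1 + g(y_2 + \dots + y_{n-1})$ and $a = g$. We have $\sum_{y_1 \geq 0} (gs - y_1)_+ = \binom{g+1}{2}\binom{s+1}{2} + \binom{g}{2}\binom{s}{2}$ for $s \geq 0$. Summing over the other variables gives
$$q(x) = \binom{g+1}{2}\binom{x+n-1}{n} + \binom{g}{2}\binom{x+n-2}{n}.$$
The two binomial coefficients in $x$ have derivatives $\frac{1}{n}$ and $-\frac{1}{n(n-1)}$ at $0$. As $g$ grows, $q'(0)/a$ tends to $-\infty$ in the first case and to $+\infty$ in the second.
\end{proof}

\begin{lemma}\label{vertex}
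Let $B \subset \R^{n-1}$ be a rational polytope of full dimension, $v$ a vertex, and $\Gamma$ a cone as above. There is a rational polytope $B' \subset B$ which has a vertex near $v$ with tangent cone lattice equivalent to $\Gamma$. It can be chosen to agree with $B$ outside any neighborhood of $v$, and with $E_{B'}$ arbitrarily close to $E_B$.
\end{lemma}

\begin{proof}
The dual cone of $\Gamma$ lies in a unimodular cone, and every nonempty open cone contains a lattice basis. After applying an element of $GL_{n-1}(\Z)$ to $\Gamma$, we may therefore assume that all its inner facet normals attain their minimum on $B$ only at $v$. Let $w$ be a rational vector pointing from $v$ into the interior of $B$, and put $B' = B \cap (v + \epsilon w + \Gamma)$. For small rational $\epsilon > 0$, the part removed from $B$ is the $\epsilon$-dilate about $v$ of a fixed bounded region. Hence $E_B(x) - E_{B'}(x) = r(\epsilon x)$, for a fixed polynomial $r$ with $r(0) = 0$.
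\end{proof}

We say that $P \subset \R^n$ has a \emph{corner of size $\delta$} if $\delta\Sigma \subset P \subset \R_{\geq 0}^n$.

\begin{proposition}\label{approx}
Let $n \geq 2$. Every point of $\mathcal{U}_n$ has a neighborhood $\mathcal{N}$ and a number $\delta>0$ such that each $p \in \mathcal{N}$ is a limit of polynomials $E_P$, where $P$ is rational and has a corner of size $\delta$.
\end{proposition}

\begin{proof}
Let $n=2$. Fix a rational $\delta$ such that $\delta < c_1$ and $\delta c_1 < c_2$ on $\mathcal{N}$. It is enough to treat rational $p$. The triangle with vertices $0$, $(2c_1 - \delta, 0)$ and $(0,\delta)$ has area less than $c_2$. Add a fourth rational vertex $w$ in the open quadrant, so that the area becomes close to $c_2$. By avoiding finitely many lines, we can make the primitive vectors along the two edges at $w$ arbitrarily long. These edges then have small lattice length, so the lattice perimeter is close to $2c_1$. Now apply Pick's formula.

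Let $n \geq 3$. Fix a rational $h$ such that $h > c_n/c_{n-1}$ on $\mathcal{N}$. There is a unique expression
\begin{equation}
p(x) = (1+hx)\,\bar{p}(x) + cx
\end{equation}
with $c \in \R$ and $\bar p$ a polynomial. We have $\bar{p}(0) = 1$, and the top two coefficients of $\bar{p}$ are $c_n/h$ and $(c_{n-1} - c_n/h)/h$. So $\bar{p} \in \mathcal{U}_{n-1}$, and it depends continuously on $p$. By induction, after shrinking $\mathcal{N}$, we can approximate $\bar{p}$ by $E_B$, where $B$ has a corner of a fixed size $\delta'$.

If $c = 0$, take $P = B \times [0,h]$. Otherwise Lemma \ref{cuts} provides a cut with $0 < -ac/q'(0) < h$. Apply Lemma \ref{vertex} at a nonzero vertex of $B$, and regard $\ell$ as an affine function which vanishes at the new vertex of $B'$. For a large integer $j$ and a small rational $\epsilon > 0$, define
\begin{equation}
P = \{(y,z) : y \in B', \ 0 \leq z \leq h - j(a\epsilon - \ell(y))_+\}.
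\end{equation}
Let $j \to \infty$ with $j\epsilon \to -c/q'(0)$. The upper bound on $z$ is concave, has integral slopes, and is eventually positive. Counting lattice points on vertical lines gives
$$E_P(x) = (1+hx)E_{B'}(x) - j\,q(\epsilon x) \longrightarrow (1+hx)E_{B'}(x) + cx.$$
In both cases $P$ has a corner of size $\min(\delta'/2, h)$.
\end{proof}

\subsection{Removing the error}

We use Kamke's theorem on simultaneous sums of powers \cite{K}. For $n \geq 2$ there are positive integers $N, A$ and numbers $0 < a_j < b_j$ with the following property. If $Z_1, \dots, Z_n$ are multiples of $A$, with $Z_1$ large and
\begin{equation}\label{kamke}
a_jZ_1^j < Z_j < b_jZ_1^j \qquad (2 \leq j \leq n),
\end{equation}
then there are non-negative integers $x_1, \dots, x_N$ with $\sum_i x_i^j = Z_j$ for $1 \leq j \leq n$. Let $\Omega \subset \R_{>0}^n$ be the open set defined by (\ref{kamke}). It is stable under $Z_j \mapsto t^jZ_j$ for $t>0$. Clearing denominators, we can write every rational point of $\Omega$ as $Z_j = \sum_i \epsilon_i^j$ with rational $\epsilon_i \geq 0$.

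\begin{proof}[Proof of Theorem \ref{ehrhart}]
Let $p \in \mathcal{U}_n$ be rational, and take $\mathcal{N}$ and $\delta$ from Proposition \ref{approx}. Write $\binom{x+n-1}{n} = \sum_{j=1}^n q_jx^j$, and note that all $q_j$ are positive. The polynomials
$$p(x) + \sum_{j=1}^n q_jZ_jx^j, \qquad Z \in \Omega, \quad Z_1 < \delta,$$
form an open subset of $\mathcal{U}_n$ with $p$ in its closure. So one of them equals $E_P$, where $P$ has a corner of size $\delta$. The corresponding point $Z$ is rational, and we write $Z_j = \sum_i \epsilon_i^j$. Define
\begin{equation}
P' = \Big\{y \in P : y_n \geq \sum_i (\epsilon_i - y_1 - \dots - y_{n-1})_+\Big\}.
\end{equation}
The sum is a convex function, so $P'$ is a rational polytope. Every point of the orthant which violates the inequality lies in $Z_1\Sigma \subset P$. For sufficiently divisible $x$, the number of lattice points in $xP \setminus xP'$ is therefore
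$$\sum_i \sum_{y \in \Z_{\geq 0}^{n-1}} (x\epsilon_i - y_1 - \dots - y_{n-1})_+ = \sum_i \binom{x\epsilon_i + n-1}{n} = \sum_j q_jZ_jx^j.$$
Hence $E_{P'} = p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
By Borel--Weil, each multiplicity in the theorem has the form $\dim H^0(F, \mathcal{L}^s)^K$, with $F$ a product of flag varieties, $\mathcal{L}$ ample and $K$ reductive. For $S^d(S^{se}W)$, the variety $F$ has $d$ factors $\mathbb{P}(W^*)$ and $K = GL(W) \times S_d$.

Projective GIT quotients of varieties of Fano type by reductive groups are of Fano type \cite{BGLM}. So the quotient $X$ of $F$ carries a klt boundary $B$ with $-(K_X+B)$ ample. A power $\mathcal{L}^k$ descends to an ample Cartier divisor $L$ on $X$. By Kawamata--Viehweg vanishing, the multiplicity at $ks$ equals the polynomial $p(s) = \chi(X, sL)$ for all $s \geq 0$, and $p(0) = 1$. If $X$ is a point, take $P$ to be a point. Otherwise put $n = \dim X$. Riemann--Roch for normal varieties gives
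$$c_n = \frac{L^n}{n!} > 0, \qquad c_{n-1} = \frac{-K_X \cdot L^{n-1}}{2(n-1)!} > 0,$$
and Theorem \ref{ehrhart} applies.
\end{proof}

\begin{remark}
Following Mulmuley, Kahle and Micha\l ek also ask whether a plethysm ray is counted, without rescaling, by an inhomogeneous polytope of larger dimension. This has a short answer. The algebra of the ray has rational singularities by Boutot's theorem. It is therefore free over a polynomial ring on $n+1$ generators of a common degree $e$, say with a basis in degrees $a_j$. The multiplicity at $s$ is the number of non-negative integer solutions of $\sum y_j = 1$ and $e\sum x_i + \sum a_jy_j = s$.
\end{remark}

\section{Weyl orbits and tensor cones}\label{orbits}

In this section we prove Theorem \ref{small}. A volume function depends only on the asymptotic distribution of torus weights. This allows us to split a representation into its Weyl orbits of weights, although an orbit is usually not the character of a representation.

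\subsection{Weight measures}

We may take $H$ simply connected. Let $W$ be its Weyl group and $N$ the number of its positive roots. We consider finitely generated graded domains $A$ with an action of $H$, with finite-dimensional components and degrees in a fixed pointed cone. Let $\gamma$ run over the pairs consisting of a degree and a weight of $H$. The \emph{weight measure} of $A$ is the weak limit
\begin{equation}
T_A = \lim_{k \to \infty} k^{-\dim A} \sum_\gamma \dim A_\gamma\, \delta_{\gamma/k}.
\end{equation}
It takes tensor products to convolutions. Let $m_A(\gamma)$ denote the multiplicity of the highest weight $\gamma$, and put $\partial = \prod_{\alpha>0} (-\partial_\alpha)$. The Weyl character formula gives the following limit of distributions, compare \cite{He}.
\begin{equation}\label{weyl}
\partial T_A = \lim_{k \to \infty} k^{N - \dim A} \sum_\gamma m_A(\gamma) \sum_{w \in W} \det(w)\, \delta_{w(\gamma+\rho)/k}
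\end{equation}

Let $D$ be a pointed rational polyhedral cone, with an integral linear map $\pi = (\deg, \lambda)$ such that $\lambda(D) \subset \Delta_H$ and $\deg$ has bounded fibers on $D$. Put
\begin{equation}
B(D) = \bigoplus_x V(\lambda(x)),
\end{equation}
where $x$ runs over the lattice points of $D$ and its summand has degree $\deg(x)$. This is a domain under the Cartan product. By \cite{BZ}, tensor product multiplicities count lattice points in the fibers of a rational polyhedral cone, which is called $C_3(\mathbf{i})$ in \cite{M}. So as graded modules
\begin{equation}\label{tensor}
B(D) \otimes B(D') \cong B\big((D \times D') \times_{\Delta_H \times \Delta_H} C_3(\mathbf{i})\big).
\end{equation}

\begin{lemma}\label{compare}
Suppose that $A$ is normal and contains a regular highest weight, and that $T_A$ is proportional to $T_{B(D)}$. Then $A^{U_H}$ has a polyhedral model which is linearly isomorphic to $D$.
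\end{lemma}

\begin{proof}
Put $R = A^{U_H}$. The general weight of $R$ is regular, so $\dim A = \dim R + N$. By (\ref{measure}) and (\ref{weyl}), the restriction of $\partial T_A$ to the open chamber is the nonzero measure $\vol_R\, d\chi$. By homogeneity $\dim B(D) = \dim A$. Formula (\ref{weyl}) for $B(D)$ now shows that $\pi(D)$ meets the open chamber, and that the image of the Lebesgue measure of $D$ is proportional to $\vol_R\, d\chi$ there. Neither measure charges the walls, so Lemma \ref{scale} applies.
\end{proof}

\subsection{The cone of an orbit}

Let $O$ be a finite set of weights. Write $T_O$ for the image of the Lebesgue measure of $\R_{\geq 0}^O$ under the map $t \mapsto (s,x) = (\sum t_\beta, \sum t_\beta\beta)$.

\begin{proposition}\label{orbit}
Let $H$ have rank at most two, and let $\beta$ be a dominant weight. There is a cone $D_\beta$ of dimension at most six such that $T_{B(D_\beta)}$ is proportional to $T_{W\beta}$.
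\end{proposition}

\begin{proof}
Suppose first that $H$ has rank one, or that $\beta$ is singular. Take for $D_\beta$ the ray through $(1,\beta)$. Then $B(D_\beta) = \bigoplus_s V(s\beta)$ is the coordinate ring of a flag variety of dimension $|W\beta| - 1$. The extremal weight vectors of $V(\beta)$ have no common zero on this variety. So they generate a polynomial subring over which $B(D_\beta)$ is finite, and the two weight measures are proportional.

Now let $\beta$ be regular and let $H$ have rank two. The group $W$ is dihedral of order $2N$, with $N \in \{2,3,4,6\}$ and simple reflections $r_1, r_2$. Let $W^+$ be the set of rotations and $W^-$ the set of reflections, and put $T_\pm = T_{W^\pm\beta}$. The Laplace transform of $T_\pm$ is $1/\Pi_\pm$, where
$$\Pi_\pm(\tau,\xi) = \prod_{w \in W^\pm} (\tau + \langle w\beta, \xi \rangle).$$
The polynomial $\Pi_- - \Pi_+$ is nonzero, anti-invariant, and homogeneous of degree $N$. It therefore equals $c\prod_{\alpha>0}\alpha$ for a constant $c \neq 0$, and
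\begin{equation}\label{key}
\frac{1}{\Pi_+} - \frac{1}{\Pi_-} = \frac{c\prod_{\alpha>0}\alpha}{\Pi_+\Pi_-}.
\end{equation}

It is enough to find a rational cone $D_\beta$ over $\R \times \Delta_H$ whose Lebesgue measure is taken to a multiple of the restriction of $T_+ - T_-$ to this set. Indeed, we can choose its lattice so that the map is integral. Then (\ref{weyl}) shows that $\partial T_{B(D_\beta)}$ is proportional to $T_+ - T_-$. By (\ref{key}), the Laplace transform of $T_{B(D_\beta)}$ is proportional to $1/(\Pi_+\Pi_-)$, which is that of $T_{W\beta}$.

For $N=2$, take $D_\beta = \{(s,u\beta) : 0 \leq u \leq s\}$.

For $N \geq 3$, let $\|x\|_\pm$ be the gauge function of the regular polygon with vertices $W^\pm\beta$. The chamber $\Delta_H$ lies in the cone spanned by the adjacent vertices $r_1\beta$ and $r_2\beta$, so $\|x\|_-$ is linear on $\Delta_H$. Reflections exchange the two polygons, so the gauges agree on the walls. Since $\|x\|_+$ is convex, we get $\|x\|_+ \leq \|x\|_-$ on $\Delta_H$.

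For $N=3$, the measure $T_\pm$ is uniform on $\{\|x\|_\pm \leq s\}$. We take
\begin{equation}\label{A2}
D_\beta = \{(s,x) : x \in \Delta_H, \ \|x\|_+ \leq s \leq \|x\|_-\}.
\end{equation}

For $N=4$, the density of $T_\pm$ is proportional to $(s - \|x\|_\pm)_+$. We take
\begin{equation}
D_\beta = \{(s,x,z) : x \in \Delta_H, \ \|x\|_+ \leq z \leq \min(s, \|x\|_-)\}.
\end{equation}

For $N=6$, write $x = a\beta' + b\beta''$ with $a,b \geq 0$, where $\beta', \beta''$ are adjacent vertices of one of the hexagons. The three differences $t_\gamma - t_{-\gamma}$ can be taken to be $a+y$, $b-y$ and $y$. So the density of the measure of this hexagon is proportional to
$$\int_\R \big(s - |a+y| - |b-y| - |y|\big)_+^2\, dy.$$
The derivative of this function in $s$ is proportional to
\begin{equation}
\psi = 3(s-a-b)_+^2 - (s-2a-b)_+^2 - (s-a-2b)_+^2.
\end{equation}
Without the positive parts, this expression is $s^2 - 2(a^2+ab+b^2)$, which is the same $W$-invariant function for both hexagons.

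Let $F = \psi_+ - \psi_-$ be the difference of the two functions $\psi$, restricted to $\R \times \Delta_H$. Put $\ell_w = 2(x,w\beta)/(\beta,\beta)$, so that $2a+b$ and $a+2b$ are the forms attached to $\beta'$ and $\beta''$. On $\Delta_H$ the forms $\ell_w$ decrease along the Bruhat order, and $\|x\|_- = (\ell_{r_1} + \ell_{r_2})/3$. Using $t_+^2 = t^2 - (-t)_+^2$, we find that $F$ vanishes outside the cone
$$\Theta = \{(s,x) : x \in \Delta_H, \ \|x\|_+ \leq s \leq \ell_1\},$$
where $1 \in W$ is the identity. On $\Theta$ we find
\begin{equation}\label{G2}
\begin{split}
F = {} & (\ell_1 - s)^2 - (\ell_{r_1} - s)_+^2 - (\ell_{r_2} - s)_+^2 \\
& + (\ell_{r_1r_2} - s)_+^2 + (\ell_{r_2r_1} - s)_+^2 + 3\big(\tfrac{1}{3}(\ell_{r_1} + \ell_{r_2}) - s\big)_+^2.
\end{split}
\end{equation}
Only one of the terms for $r_1r_2$ and $r_2r_1$ comes from $\psi_+$. The other is zero on $\Theta$, since its form is $\pm(a-b) \leq \|x\|_+$.

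The right side of (\ref{G2}) is a $C^1$ function on $\R^3$. It vanishes on the boundary of $\Theta$, including the walls of the chamber, where $\psi_+ = \psi_-$. Each extreme ray of $\Theta$ lies in two facets, so the gradient vanishes on the extreme rays.

Consider the vector $v = (3, r_1\beta + r_2\beta)$. Its second component is dominant. At $v$ we have $\ell_{r_1} = \ell_{r_2} = s$, so $v \in \Theta$, and the three linear forms in the second line of (\ref{G2}) are non-positive at $v$. It follows that the derivative $g$ of (\ref{G2}) in the direction $v$ is a linear function minus a sum of convex piecewise linear functions. Thus $g$ is concave. It vanishes on the extreme rays of $\Theta$, so $g \geq 0$ on $\Theta$. We take
\begin{equation}
D_\beta = \{(\theta, z, t, u) : \theta \in \Theta, \ 0 \leq z \leq g(\theta), \ t \geq 0, \ u \geq 0\},
\end{equation}
with the map $(\theta,z,t,u) \mapsto \theta + tv + (u,0)$. Integrating out $z$ gives $g$. Integrating out $t$ gives $F$, because $v \in \Theta$ and $F$ vanishes on the boundary. Integrating out $u$ gives a multiple of the density of $T_+ - T_-$.
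\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For (1), let $A = \Sym(V_1 \oplus \dots \oplus V_q)$. Split the weights of each $V_i$, counted with multiplicity, into Weyl orbits. Then $T_A$ is the convolution of the measures $T_{W\beta}$, where $s$ is placed in the $i$-th degree for an orbit coming from $V_i$. By Proposition \ref{orbit} it is proportional to the weight measure of $\bigotimes B(D_\beta)$. By (\ref{tensor}) this module has the form $B(D)$, and Lemma \ref{compare} applies.

For (2), let $A = R_G$ and let $\phi$ be principal in the Levi subgroup $L$. By \cite{BZ} there is a rational polyhedral cone, called $C_L(\mathbf{i})$ in \cite{M}, with a linear map $\eta$ to $\Delta_L$ such that $A = \bigoplus_x V_L(\eta(x))$ as a graded $L$-module. Here $x$ runs over the lattice points of the cone, and $\eta(x)$ is regular for general $x$. Write $[j]$ for the character of the irreducible $SL_2$-module of dimension $j$. The principal specialization of Weyl's formula is
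\begin{equation}
\mathrm{ch}\, V_L(\eta)\big|_{SL_2} \cdot \prod_\alpha [\langle \rho_L, \alpha^\vee \rangle] = \prod_\alpha [\langle \eta + \rho_L, \alpha^\vee \rangle],
\end{equation}
where $\alpha$ runs over the positive roots of $L$. In the scaling limit the fixed product on the left contributes a constant, and the shift by $\rho_L$ disappears. So $T_A$ is proportional to the weight measure of the $SL_2$-module
$$\bigoplus_x \bigotimes_\alpha V(\langle \eta(x), \alpha^\vee \rangle).$$
By the Clebsch--Gordan rule this module has the form $B(D)$, and Lemma \ref{compare} applies again. A map $SL_2 \to SL_N$ is principal in the Levi subgroup defined by a decomposition of $\C^N$ into irreducible summands.
\end{proof}

\section{Binary and ternary forms}\label{examples}

The weights of the binary form of degree $d \geq 3$ make up $j = \lceil d/2 \rceil$ nonzero orbits $\pm d_i$, with $d_i = d - 2i + 2$, together with a zero weight if $d$ is even. Up to a constant, the asymptotic number of covariants of degree $s$ and order $\mu$ is the volume of the following polytope. Its variables are $t_1, \dots, t_j \geq 0$, with $\sum t_i = s$ for $d$ odd and $\sum t_i \leq s$ for $d$ even, and $u_1, \dots, u_j$, subject to
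\begin{equation}
u_1 = d_1t_1, \qquad |u_{i-1} - d_it_i| \leq u_i \leq u_{i-1} + d_it_i \quad (2 \leq i \leq j), \qquad u_j = \mu.
\end{equation}
For the cubic this is an interval, on which $t_1$ varies over a length $\min(\mu/2, (3s-\mu)/4)$. The constant is $1/3$. At $(s,\mu) = (4k,2k)$ we recover the leading term $k/3$ of the example in \cite{KM}, whose exact multiplicities are not an Ehrhart function.

For $H = SL_3$ and a regular weight $\beta = a\omega_1 + b\omega_2$, the cone (\ref{A2}) is the cone over the triangle with vertices
\begin{equation}
\beta, \qquad \frac{a^2+ab+b^2}{a+2b}\,\omega_1, \qquad \frac{a^2+ab+b^2}{2a+b}\,\omega_2.
\end{equation}
To build the model for ternary forms of degree $d \geq 3$, take a trivalent tree with a root leaf and one further leaf for each dominant weight $\beta$ of $S^d\C^3$. A point of the model consists of numbers $t_\beta \geq 0$ and a real quilt of Berenstein--Zelevinsky triangles on the tree, as in \cite{M}. The weight on the leaf of $\beta$ equals $t_\beta\beta$ if $\beta$ is singular, and lies in $t_\beta$ times the triangle above if $\beta$ is regular. Fix $\sum t_\beta = s$ and the weight $\mu$ at the root. The volume of the resulting polytope is, up to a constant depending on $d$, the asymptotic multiplicity of $V(\mu)$ in $S^s(S^d\C^3)$.

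\end{document}
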